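\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{thm}{Theorem}

\title{A short proof of effective bounds for the spt-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the effective asymptotic formula of Locus Dawsey and
Masri for the smallest parts function $\spt(n)$, with a smaller error term than
theirs. A telescoping sum shows that the generating function of $\spt(n)$ equals
the partition generating function divided by $\log(1/q)$, minus an integral that
is easy to bound. Cauchy's formula with one major arc then reduces the theorem to
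a Gaussian integral. Singular moduli, Maass forms and Kloosterman sums play no
part. We also shorten the deduction of Chen's inequalities for $\spt(n)$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Count how often the smallest part occurs in each partition of $n$, and add up the
counts. The total is the function $\spt(n)$ introduced by Andrews \cite{A}. Thus
the partitions
\[
\underline{3},\qquad 2+\underline{1},\qquad \underline{1}+\underline{1}+\underline{1}
\]
give $\spt(3)=5$. Write $(a;q)_m:=\prod_{0\le j<m}(1-aq^j)$ for $0\le m\le\infty$,
and let
\[
P(q):=\sum_{n=0}^\infty p(n)q^n=\frac1{(q;q)_\infty}
\]
be the partition generating function. Sorting partitions by their smallest part
$m$ gives
\begin{equation}\label{gen}
S(q):=\sum_{n=1}^\infty\spt(n)q^n
=\sum_{m=1}^\infty\frac{q^m}{(1-q^m)^2(q^{m+1};q)_\infty}
=P(q)\sum_{m=1}^\infty\frac{q^m(q;q)_{m-1}}{1-q^m}.
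\end{equation}

Our purpose is to give a simple proof of the following estimate.

\begin{theorem}\label{main}
Put $\lambda(n):=\pi\sqrt{24n-1}/6$. For every $n\ge1$,
\[
\spt(n)=\frac{\sqrt3}{\pi\sqrt{24n-1}}\,e^{\lambda(n)}+E_s(n),
\qquad\text{where}\qquad
|E_s(n)|<(24n-1)\,e^{\lambda(n)/2}.
\]
\end{theorem}

This contains the main theorem of Locus Dawsey and Masri \cite[Theorem 1.1]{LM},
which is the same formula with the bound
\[
|E_s(n)|<(3.59\times10^{22})\,2^{\nu(n)}(24n-1)^2e^{\lambda(n)/2},\qquad
\nu(n):=\frac{\log(24n-1)}{|\log\log(24n-1)-1.1714|}>0.
\]
They used it to settle six inequalities proposed by Chen \cite{C}. We list these
in the corrected form of \cite{LM}, making explicit the condition $a,b\ge2$ under
which (2) is proved there.

\begin{conjecture}[Chen]\leavevmode
\begin{enumerate}
\item $\frac{\sqrt6}{\pi}\sqrt n\,p(n)<\spt(n)<\sqrt n\,p(n)$ if $n\ge5$.
\item $\spt(a)\spt(b)>\spt(a+b)$ if $a,b\ge2$ and $(a,b)\ne(2,2),(3,3)$.
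\item $\spt(n)^2>\spt(n-1)\spt(n+1)$ if $n\ge36$.
\item $\spt(n)^2>\spt(n-m)\spt(n+m)$ if $n>m>1$.
\item $\spt(n)^2<\bigl(1+\frac1n\bigr)\spt(n-1)\spt(n+1)$ if $n\ge13$.
\item $\spt(n)^2<\bigl(1+\frac{\pi}{\sqrt{24}\,n^{3/2}}\bigr)\spt(n-1)\spt(n+1)$
if $n\ge73$.
\end{enumerate}
\end{conjecture}

Theorem \ref{main} also shortens the route to this application.

\begin{theorem}[Locus Dawsey--Masri]\label{chen}
The inequalities \textup{(1)--(6)} hold.
\end{theorem}

Along the way we obtain an explicit form of their refinement of (1).

\begin{theorem}\label{ratio}
For every $n\ge800$,
\[
\frac{\sqrt6}{\pi}\sqrt n\,p(n)<\spt(n)<\frac{\sqrt6}{\pi}(\sqrt n+1)\,p(n).
\]
In particular, if $\epsilon>0$ and $n\ge\max\{800,\epsilon^{-2}\}$, then
$\spt(n)<(\sqrt6/\pi+\epsilon)\sqrt n\,p(n)$.
\end{theorem}

\noindent\textbf{Remark}. The proofs of Theorems \ref{main} and \ref{ratio} use no
result of \cite{LM} and no machine computation. For Theorem \ref{chen}, the cases
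$n<800$ of (1), (3), (5) and (6) must be checked numerically. For these we rely on
the computer check reported in \cite[Section 6]{LM}, which covers all $n<5310$.
We have not repeated it.

\medskip

Two proofs of estimates like Theorem \ref{main} are known to us, and both begin
with the work of Ahlgren and Andersen \cite{AA}. The proof in \cite{LM} starts from
the formulas of \cite{AA,BO} for $\spt(n)$ and $p(n)$ as traces of singular moduli.
It then needs explicit bounds for the coefficients of a modular function of level
$6$, for class numbers, and for the remainder in Rademacher's series.
Gonz\'alez \cite{G} starts from the conditionally convergent series for $\spt(n)$
in \cite{AA}, and controls it by making the spectral theory of sums of Kloosterman
sums explicit. He obtains $|E_s(n)|<4.1e^{\lambda(n)/2}$, which is sharper than
Theorem \ref{main}. We do not recover that bound.

We work directly with $S(q)$, using Wright's form of the circle method \cite{W}.
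The closest precedent is the paper of Bringmann and Mahlburg \cite{BM}. They applied
Wright's method to rank and crank moments, and so recovered Bringmann's asymptotic
formula \cite{B} for $\spt(n)$. Their asymptotic expansions at $q=1$ save powers of
$n$ in the error term. To save a factor $e^{\lambda(n)/2}$, we replace the expansion
by an exact identity. Throughout the paper,
\[
q=e^{-z},\qquad z=t+iy,\qquad t>0,\qquad q^s:=e^{-sz}\quad(s\in\mathbb R).
\]

\begin{theorem}\label{key}
If $|z|\le2t$, then
\[
S(q)=\frac{P(q)}{z}-\int_{-\infty}^{\infty}\frac{q^s\,ds}{(1+q^s)^2(-q^{s+1};q)_\infty},
\]
and the integral has absolute value less than $\dfrac4t\,e^{\pi^2/(24t)}$.
\end{theorem}

The identity has a classical origin. Up to sign, the last sum in \eqref{gen} is the
derivative at $x=1$ of $\sum_{m\ge1}q^m(x;q)_m/(1-q^m)$. Euler used this series to
interpolate $\log x/\log q$ at the points $1,q^{-1},q^{-2},\dots$ (see \cite{KV}).
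This explains the factor $1/z$, and the integral comes from the remainder in
Newton's interpolation formula. We have not seen this observation applied to
$\spt(n)$.

Apart from the modularity of Dedekind's eta function, the proof of
Theorem \ref{main} quotes only the following identity \cite[Theorem 4]{A}. As in
\cite{BM}, we estimate such a series term by term when $q$ is away from $1$.

\begin{thm}[Andrews]
For $|q|<1$,
\begin{equation}\label{andrews}
\frac{S(q)}{P(q)}=\sum_{k=1}^\infty\frac{q^k}{(1-q^k)^2}
+\sum_{k=1}^\infty\frac{(-1)^kq^{k(3k+1)/2}(1+q^k)}{(1-q^k)^2}.
\end{equation}
\end{thm}

\noindent(In \cite{A} the first sum appears in the equivalent form
$\sum_{k\ge1}kq^k/(1-q^k)$.)

\medskip

\noindent\textbf{Organization}. Section \ref{s:eta} records two standard estimates
for the eta function. Theorem \ref{key} is proved in Section \ref{s:key}, and
Theorem \ref{main} in Section \ref{s:main}. Sections \ref{s:ratio} and \ref{s:chen}
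contain the applications.

\section{The Dedekind eta function}\label{s:eta}

Let $\eta(\tau):=e^{\pi i\tau/12}/P(e^{2\pi i\tau})$ for $\im\tau>0$. We use the
following facts (see \cite[Chapters 2 and 3]{Ap}). We have
$\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$, with the principal square root.
Consequently $(\im\tau)^{1/4}|\eta(\tau)|$ is invariant under $SL_2(\mathbb Z)$.
Every $SL_2(\mathbb Z)$-orbit contains a point with imaginary part at least
$\sqrt3/2$. Also, since $p(m)\le2^{m-1}$ for $m\ge1$,
\begin{equation}\label{small}
|P(w)-1|\le2|w|\qquad\text{for }|w|\le1/4.
\end{equation}
Define
\[
H(z):=e^{z/24}P(e^{-z})=\frac1{\eta(iz/2\pi)},\qquad
H_0(z):=\sqrt{\frac z{2\pi}}\;e^{\pi^2/(6z)}.
\]

\begin{lemma}\label{eta}
Let $0<t\le1$ and $|y|\le\pi$.
\begin{enumerate}
\item[(a)] If $|z|\le2t$, then $|H(z)-H_0(z)|<1/100$.
\item[(b)] If $|z|\ge2t$, then $|H(z)|<e^{\pi^2/(24t)}$.
\end{enumerate}
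\end{lemma}

\begin{proof}
(a) The transformation law says that $H(z)=H_0(z)P(w)$ with $w=e^{-4\pi^2/z}$.
Here $|w|=e^{-4\pi^2t/|z|^2}\le e^{-\pi^2}$ and $|H_0(z)|\le|w|^{-1/24}$. So
\eqref{small} gives $|H(z)-H_0(z)|\le2|w|^{23/24}<1/100$.

(b) Put $\tau:=iz/2\pi$ and $v:=\im\tau=t/2\pi$. Choose
$\gamma\in SL_2(\mathbb Z)$, with bottom row $(c,d)$, such that
\[
Y:=\im\gamma\tau=\frac{v}{|c\tau+d|^2}\ge\frac{\sqrt3}2.
\]
Then $Y>5v$, so $c\ne0$. If $|c|\ge2$, then $|c\tau+d|\ge2v$. If $|c|=1$, then
$|c\tau+d|\ge|\tau|\ge2v$, because $|\re\tau|\le1/2$. In both cases
$Y\le1/(4v)=\pi/(2t)$. By invariance and \eqref{small},
\[
|H(z)|=\Bigl(\frac vY\Bigr)^{1/4}e^{\pi Y/12}\,\bigl|P(e^{2\pi i\gamma\tau})\bigr|
\le5^{-1/4}\bigl(1+2e^{-\pi\sqrt3}\bigr)e^{\pi^2/(24t)}<e^{\pi^2/(24t)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{key}}\label{s:key}

In this section $|z|\le2t$, or equivalently $|y|\le\sqrt3\,t$. We first bound the
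two factors of the integrand.

\begin{lemma}\label{factors}
For all real $s$ and all $0\le m\le\infty$,
\begin{equation}\label{product}
\frac1{|(-q^s;q)_m|}\le\frac e{e-1}\,e^{\pi^2/(24t)}.
\end{equation}
Moreover,
\begin{equation}\label{kernel}
\int_{-\infty}^\infty\frac{|q^s|}{|1+q^s|^2}\,ds<\frac{2.4}t.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be real. If $|ut|\le1$, then $\cos(uy)\ge\cos\sqrt3>-1/6$ and $|q^u|>1/3$,
so
\[
|1+q^u|^2=1+|q^u|\bigl(|q^u|+2\cos(uy)\bigr)>1.
\]
If $ut<-1$, then $|1+q^u|>e-1>1$. Hence only the factors $1+q^u$ of $(-q^s;q)_m$
with $ut>1$ can have modulus less than $1$. Number these factors $j=0,1,2,\dots$ in
order of increasing $u$. The $j$th has modulus at least $1-e^{-1-jt}$. Expanding the
logarithms and using $1/(1-e^{-x})\le1+1/x$ for $x>0$, we get
\[
\log\frac1{|(-q^s;q)_m|}\le\sum_{k=1}^\infty\frac{e^{-k}}{k(1-e^{-kt})}
\le\log\frac e{e-1}+\frac1t\sum_{k=1}^\infty\frac{e^{-k}}{k^2}.
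\]
This proves \eqref{product}, since
\[
\sum_{k=1}^\infty\frac{e^{-k}}{k^2}
\le e^{-1}+\frac{e^{-2}}4+\frac{e^{-3}}{9(1-e^{-1})}
<0.3679+0.0339+0.0088<0.411<\frac{\pi^2}{24}.
\]

The integrand in \eqref{kernel} equals $1/(2\cosh(st)+2\cos(sy))$. It is at most
$3/5$ when $|st|\le1$, and at most $e^{|st|}/(e^{|st|}-1)^2$ otherwise. The integral
is therefore at most $\bigl(\frac65+\frac2{e-1}\bigr)/t<2.4/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The stated bound follows from Lemma \ref{factors}, as $2.4e/(e-1)<4$. To prove the
identity, consider
\[
J_m:=\int_{-\infty}^\infty\frac{q^s}{(1+q^s)^2}\cdot\frac{(q;q)_m}{(-q^{s+1};q)_m}\,ds
\qquad(0\le m\le\infty).
\]
By Lemma \ref{factors} these integrals converge absolutely, and $J_m\to J_\infty$ by
dominated convergence. Since $\frac d{ds}(1+q^s)^{-1}=zq^s(1+q^s)^{-2}$, we have
$J_0=1/z$.

Let $m\ge1$. From $1-\dfrac{1-q^m}{1+q^{s+m}}=\dfrac{q^m(1+q^s)}{1+q^{s+m}}$ we
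obtain
\[
J_{m-1}-J_m=q^m(q;q)_{m-1}\int_{-\infty}^\infty\frac{q^s\,ds}{(-q^s;q)_{m+1}}.
\]
This is a special case of Ramanujan's $q$-beta integral (see \cite{As}), and
Frullani's argument evaluates it at once. The function $g(s):=1/(-q^s;q)_m$ tends to
$1$ as $s\to\infty$ and to $0$ as $s\to-\infty$. So, as $T\to\infty$,
\[
\int_{-T}^T\frac{(1-q^m)\,q^s\,ds}{(-q^s;q)_{m+1}}
=\int_{-T}^T\bigl(g(s+1)-g(s)\bigr)\,ds
=\int_T^{T+1}g-\int_{-T}^{-T+1}g\;\longrightarrow\;1.
\]
Thus
\[
J_{m-1}-J_m=\frac{q^m(q;q)_{m-1}}{1-q^m}.
\]
Summing over $m\ge1$ and comparing with \eqref{gen} gives
$S(q)=P(q)(1/z-J_\infty)$, which is the identity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

Fix $n\ge1$, and put $N:=24n-1$, $\lambda:=\lambda(n)$ and $t:=\pi/\sqrt N<1$. Then
\begin{equation}\label{quarter}
\frac{Nt}{24}=\frac{\pi^2}{24t}=\frac\lambda4.
\end{equation}
With $G(z):=e^{z/24}S(e^{-z})$, Cauchy's formula reads
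\begin{equation}\label{cauchy}
\spt(n)=\frac1{2\pi i}\int_{t-i\pi}^{t+i\pi}G(z)\,e^{Nz/24}\,dz,
\end{equation}
and $|e^{Nz/24}|=e^{\lambda/4}$ on the path. Call the part of the path with
$|z|\le2t$ the major arc, and the rest the minor arc.

By \eqref{andrews},
\[
\left|\frac{S(q)}{P(q)}\right|
\le3\sum_{k=1}^\infty\frac{e^{-kt}}{(1-e^{-kt})^2}
=\sum_{k=1}^\infty\frac3{4\sinh^2(kt/2)}
\le\sum_{k=1}^\infty\frac3{k^2t^2}=\frac N2.
\]
So Lemma \ref{eta}(b) gives $|G(z)|\le\frac N2e^{\lambda/4}$ on the minor arc. This
arc contributes at most $\frac N2e^{\lambda/2}$ to \eqref{cauchy}.

On the major arc, Theorem \ref{key} and Lemma \ref{eta}(a) give
\[
\left|G(z)-\frac{H_0(z)}z\right|
\le\frac{4e^{t/24}}t\,e^{\lambda/4}+\frac1{100t}<\frac5t\,e^{\lambda/4}.
\]
This arc has length $2\sqrt3\,t$, and $5\sqrt3/\pi<3$. Its contribution therefore
differs by less than $3e^{\lambda/2}$ from
\[
M:=\frac1{2\pi i}\int_{t-i\sqrt3t}^{t+i\sqrt3t}\sqrt{\frac z{2\pi}}\,
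\exp\Bigl(\frac{Nz}{24}+\frac{\pi^2}{6z}\Bigr)\frac{dz}z.
\]

To evaluate $M$, move the path to the circular arc $z=2te^{i\theta}$,
$|\theta|\le\pi/3$, which has the same endpoints. By \eqref{quarter} the exponent
becomes $\lambda\cos\theta$. Dropping the odd part of the integrand and substituting
$u=2\sin(\theta/2)$, we find
\begin{equation}\label{gauss}
M=\frac1{2\pi N^{1/4}}\int_{-\pi/3}^{\pi/3}e^{\lambda\cos\theta}\cos\frac\theta2\,d\theta
=\frac{e^\lambda}{2\pi N^{1/4}}\int_{-1}^1e^{-\lambda u^2/2}\,du.
\end{equation}
Extending the last integral to the whole real line produces the main term
\[
f(n):=\frac{e^\lambda}{2\pi N^{1/4}}\sqrt{\frac{2\pi}\lambda}
=\frac{\sqrt3}{\pi\sqrt N}\,e^\lambda,
\]
with an error
\[
|f(n)-M|\le\frac{e^\lambda}{\pi N^{1/4}}\int_1^\infty ue^{-\lambda u^2/2}\,du
=\frac{e^{\lambda/2}}{\pi\lambda N^{1/4}}<e^{\lambda/2}.
\]
Adding the three errors and using $N\ge23$, we conclude that
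\[
|\spt(n)-f(n)|<\Bigl(\frac N2+4\Bigr)e^{\lambda/2}<Ne^{\lambda/2}.
\]
This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{ratio}}\label{s:ratio}

We keep the notation of Section \ref{s:main}. The same calculation gives a weak form
of the classical estimate for $p(n)$, which is enough for us.

\begin{lemma}\label{plemma}
For every $n\ge1$,
\[
\left|p(n)-\frac{2\pi}{\sqrt N}\Bigl(1-\frac1\lambda\Bigr)f(n)\right|<2e^{\lambda/2}.
\]
\end{lemma}

\begin{proof}
Formula \eqref{cauchy} gives $p(n)$ when $G$ is replaced by $H$. By Lemma \ref{eta},
replacing $H$ by $H_0$ on the major arc and by $0$ on the minor arc costs at most
$e^{\lambda/2}$ in total. What remains is the integral $M$ with an extra factor
$z=2te^{i\theta}$. Since $\cos(3\theta/2)=(1-u^2)\cos(\theta/2)$, the substitution in
\eqref{gauss} turns it into
\[
\frac{te^\lambda}{\pi N^{1/4}}\int_{-1}^1(1-u^2)e^{-\lambda u^2/2}\,du.
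\]
Extending the integral to the real line gives $2t(1-1/\lambda)f(n)$, with an error of
at most
\[
\frac{2te^\lambda}{\pi N^{1/4}}\int_1^\infty u(u^2-1)e^{-\lambda u^2/2}\,du
=\frac{4te^{\lambda/2}}{\pi\lambda^2N^{1/4}}<e^{\lambda/2}.\qedhere
\]
\end{proof}

The relative errors in Theorem \ref{main} and Lemma \ref{plemma} are both less than
$\delta(n):=2N^{3/2}e^{-\lambda/2}$. At $n=799$ we have $n^3\delta(n)=0.48\ldots$, and
the logarithmic derivative $3/n+36/N-\pi/\sqrt N$ of $n^3\delta(n)$ is negative for
$n\ge799$. Since $|\log(1+x)|\le2|x|$ for $|x|\le1/2$, it follows that for $n\ge799$,
\begin{equation}\label{logs}
\spt(n)=f(n)e^{\alpha_n},\qquad
p(n)=\frac{2\pi}{\sqrt N}\Bigl(1-\frac1\lambda\Bigr)f(n)e^{\beta_n},\qquad
|\alpha_n|,|\beta_n|<\frac1{n^3}.
\end{equation}

Now let $n\ge800$. By \eqref{logs},
\[
R:=\log\frac{\pi\spt(n)}{\sqrt{6n}\,p(n)}
=\frac12\log\Bigl(1-\frac1{24n}\Bigr)-\log\Bigl(1-\frac1\lambda\Bigr)+\alpha_n-\beta_n.
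\]
We have $1/\lambda<-\log(1-1/\lambda)<1/(\lambda-1)$ and
$\frac52\sqrt n+1<\lambda<3\sqrt n$. Hence
\[
0<\frac1{3\sqrt n}-\frac1{24n}-\frac2{n^3}<R
<\frac2{5\sqrt n}+\frac2{n^3}<\frac1{2\sqrt n}<\log\Bigl(1+\frac1{\sqrt n}\Bigr).
\]
Exponentiating gives Theorem \ref{ratio}.\qed

\section{Proof of Theorem \ref{chen}}\label{s:chen}

\subsection{Proof of Conjectures (1), (3), (5) and (6)}

In view of the numerical check cited in the introduction, we may assume $n\ge800$.
Then (1) follows from Theorem \ref{ratio}, because $\sqrt6/\pi<0.78$.

For the other three we estimate a second difference, as in \cite{DP,CWX,LM}. Put
\[
D(n):=2\log\spt(n)-\log\spt(n-1)-\log\spt(n+1),\qquad\kappa:=\frac\pi{\sqrt{24}}.
\]
Since $f(x)=e^{\lambda(x)}/(2\sqrt3\,\lambda(x))$, we have
\[
-(\log f)''(x)=\phi\Bigl(x-\frac1{24}\Bigr),\qquad\text{where}\quad
\phi(\xi):=\frac\kappa{\xi^{3/2}}-\frac1{2\xi^2}.
\]
By the mean value theorem for second differences and \eqref{logs}, there is a $\xi$
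with $|\xi-n|<2$ and $|D(n)-\phi(\xi)|<5n^{-3}$. On $[n-2,n+2]$ we have
$|\phi'|\le\frac32\kappa(n-2)^{-5/2}<n^{-5/2}$. Therefore
\[
\left|D(n)-\frac\kappa{n^{3/2}}+\frac1{2n^2}\right|
<\frac2{n^{5/2}}+\frac5{n^3}<\frac1{10n^2}.
\]
It follows that
\[
0<D(n)<\frac\kappa{n^{3/2}}-\frac{\kappa^2}{2n^3}
<\log\Bigl(1+\frac\kappa{n^{3/2}}\Bigr)<\log\Bigl(1+\frac1n\Bigr),
\]
which gives (3), (6) and (5).\qed

\subsection{Proof of Conjectures (2) and (4)}

Put $r(k):=\spt(k+2)/\spt(k)$. We claim that for all $k\ge1$,
\begin{equation}\label{three}
r(k)>r(k+2),\qquad r(k)>r(k+3),\qquad\spt(k+3)^2>\spt(k)\spt(k+6).
\end{equation}
By (3), the ratio $\spt(k+1)/\spt(k)$ is strictly decreasing for $k\ge35$, which
proves the claim in that range. For $k\le34$ it can be read from the values
$\spt(1),\dots,\spt(40)$, listed here row by row.
\[
\begin{array}{rrrrrrrr}
1&3&5&10&14&26&35&57\\
80&119&161&238&315&440&589&801\\
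1048&1407&1820&2399&3087&3998&5092&6545\\
8263&10486&13165&16562&20630&25773&31897&39546\\
48692&59960&73423&89937&109553&133439&161840&196168
\end{array}
\]
Every integer $j\ge2$ is a sum of twos and threes, so $r(k)>r(k+j)$ for all $k\ge1$
and $j\ge2$.

For $a,b\ge2$, let $A(a,b):=\spt(a)\spt(b)/\spt(a+b)$. This is symmetric in $a$ and
$b$, and
\[
\frac{A(a+2,b)}{A(a,b)}=\frac{r(a)}{r(a+b)}>1.
\]
So (2) reduces to the three cases $A(2,3)=15/14$, $A(2,4)=30/26$ and $A(3,5)=70/57$,
each of which exceeds $1$.

Finally, fix $n$ and let $B(m):=\spt(n-m)\spt(n+m)$. For $0\le m<n-2$,
\[
\frac{B(m+2)}{B(m)}=\frac{r(n+m)}{r(n-m-2)}<1.
\]
Since $B(0)=\spt(n)^2$, this proves (4) for even $m$. For odd $m$ we start instead
from $B(3)<\spt(n)^2$, which is the last inequality in \eqref{three}.\qed

\end{document}
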